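# Shock formation and sharp Hölder ill-posedness for plane waves in ideal MHD and isotropic elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one space dimension, a strictly hyperbolic system has a local classical solution for every compactly supported $C^1$ datum. When characteristic speeds cross, as they do in ideal magnetohydrodynamics (MHD), the general existence theorem comes from the energy method and requires more than $3/2$ derivatives. We show that the extra half derivative is necessary. Near any state whose magnetic field is nonzero and parallel to the direction of propagation, we construct smooth plane waves which are arbitrarily small in $C^{3/2}$ and form a shock in arbitrarily short time. We deduce that some $C^{3/2}$ data have no Lipschitz solution for any positive time. Local classical solvability in $C^s$ therefore holds exactly when $s>3/2$. The same is true for generic isotropic elastic materials and for Kerr media. The proof uses a train of simple waves to assemble many weak pulses into a steep one, which is then followed until its characteristics meet.

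## 1. Introduction

Plasmas, elastic solids and dielectrics carry transverse waves with two polarizations. If the medium is symmetric about the direction of propagation, the two polarizations travel at the same speed. A transverse disturbance breaks the symmetry and separates the speeds. Plane waves in these media therefore obey systems

$$\partial_t\Phi+A(\Phi)\partial_x\Phi=0,\qquad x\in\mathbb R,\tag{1.1}$$

whose eigenvalues have variable multiplicity and whose eigenvectors cannot be chosen continuously.

There are two classical existence theories for (1.1). Douglis [7] and Hartman–Wintner [10] constructed $C^1$ solutions from $C^1$ data, with a lifespan controlled by the $C^1$ norm. Their method needs a regular basis of eigenvectors. The energy method [13, 15] needs only a symmetrizer, but it requires data in $H^s$ with $s>3/2$. For compactly supported Hölder data, it covers $C^s$ with $s>3/2$.

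This leaves a basic question. *Do symmetric hyperbolic systems in one dimension, and MHD in particular, have classical solutions for $C^s$ data with $1\le s\le 3/2$?* To our knowledge, it has been open for every such $s$.

We answer it negatively in the whole range, including the endpoint. The obstruction is shock formation. In the theorem of John [12], and in the MHD and elastic examples of An–Chen–Yin [1, 2], the shock time is comparable to the inverse of the initial gradient. In our examples, the initial gradient and the shock time tend to zero together.

### 1.1. Main theorems

With unit magnetic permeability, plane waves of ideal compressible MHD satisfy

$$\begin{cases}
\partial_t\varrho+u_1\partial_x\varrho+\varrho\,\partial_xu_1=0,\\
\varrho(\partial_t+u_1\partial_x)u_1+\partial_xP+H_\perp\cdot\partial_xH_\perp=0,\\
\varrho(\partial_t+u_1\partial_x)u_\perp-\kappa\,\partial_xH_\perp=0,\\
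(\partial_t+u_1\partial_x)H_\perp+H_\perp\partial_xu_1-\kappa\,\partial_xu_\perp=0,\\
(\partial_t+u_1\partial_x)S=0.
\end{cases}\tag{1.2}$$

Here $u_\perp,H_\perp\in\mathbb R^2$, and the longitudinal field $H_1=\kappa$ is constant. We assume that the smooth pressure $P(\varrho,S)$ satisfies $\partial_\varrho P>0$ and $\partial_\varrho(\varrho\,\partial_\varrho P)>0$, as it does for a polytropic gas. The sound and Alfvén speeds are $c=\sqrt{\partial_\varrho P}$ and $C_a=|\kappa|/\sqrt\varrho$.

We call a constant state *aligned* if $\varrho>0$, $\kappa\ne0$ and $H_\perp=0$. By Galilean invariance we take it to be at rest, and $\Phi$ denotes the deviation from it.

The proof uses only the following structure. Let $\Phi=(p,q)\in\mathbb R^{d_0}\times(\mathbb R^d\otimes\mathbb R^2)$, with $O(2)$ acting on the factor $\mathbb R^2$. Let $A$ be smooth near the closure of a ball $\mathcal B$ centered at $0$.

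**(H1)** There is a smooth symmetric positive definite $A_0(\Phi)$ such that $A_0A$ is symmetric. Moreover, $A(Q\Phi)=QA(\Phi)Q^{-1}$ for $Q\in O(2)$.

Fix an orthonormal basis $e_\parallel,e_\perp$ of $\mathbb R^2$, and set

$$E_\parallel=\mathbb R^{d_0}\times(\mathbb R^d\otimes e_\parallel),\qquad E_\perp=\mathbb R^d\otimes e_\perp .$$

For $\Phi\in E_\parallel$, the matrix $A(\Phi)$ commutes with the reflection $e_\perp\mapsto-e_\perp$. It thus splits into blocks $A_\parallel,A_\perp$ on these two spaces. By symmetry, $A(0)$ acts on the $q$ variables as $B\otimes I$ for some matrix $B$.

**(H2)** The matrix $B$ has eigenvalues $\mu\ne\nu$ which are simple eigenvalues of $A_\parallel(0)$.

For small $\Phi\in E_\parallel$, let $\lambda_\parallel,\lambda_\perp$ be the eigenvalues of $A_\parallel,A_\perp$ near $\mu$, with smooth eigenvectors $r_\parallel,r_\perp$. Let $\Gamma(\beta)\in E_\parallel$, with $\Gamma(0)=0$, be an integral curve of the eigenvector field of $A_\parallel$ whose eigenvalue is near $\nu$.

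**(H3)** The matrix $A(\Gamma(\beta))$ has distinct eigenvalues for small $\beta\ne0$. There are nonzero constants $g,g'$ such that

$$(\lambda_\parallel-\lambda_\perp)(\Gamma(\beta))=g\beta^2+O(\beta^3),\qquad (\nabla\lambda_\parallel\cdot r_\parallel)(\Gamma(\beta))=g'\beta+O(\beta^2).$$

We call (1.1) *birefringent* if (H1)–(H3) hold. The first statement records a computation of a familiar kind; compare [5].

**Theorem 1.1 (Structure of the MHD equations).** *At an aligned state with $C_a\neq c$, the system (1.2) is birefringent. One can take $\mu=C_a$, $\nu=-C_a$, and*

$$g=\frac{C_a}{2\varrho(C_a^2-c^2)},\qquad g'=3g.$$

Write $C^{3/2}=C^{1,1/2}$ and $\|\Phi\|_X=\|\Phi\|_{C^{3/2}(\mathbb R)}+\|\Phi\|_{H^{3/2}(\mathbb R)}$.

**Theorem 1.2 (Shock formation).** *Let (1.1) be a birefringent system, or the MHD system at any aligned state. For every small $\eta>0$ there is a datum*

$$\Phi_0^{(\eta)}\in C_c^\infty((-\eta,\eta)),\qquad \|\Phi_0^{(\eta)}\|_X\le\eta,$$

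*whose smooth solution has lifespan $T_\eta^*\le\eta$. Moreover:*

*i) **(Boundedness)** We have $|\Phi|\le\eta$ for $t<T_\eta^*$.*

*ii) **(Collapse of characteristics)** As $t\to T_\eta^*$, the inverse density of one characteristic family tends to zero along one of its curves, and $|\partial_x\Phi|\to\infty$ there. This family is simple and genuinely nonlinear near the singular point.*

**Theorem 1.3 (Sharp ill-posedness).** *For the systems of Theorem 1.2, there are compactly supported data, smooth away from $x=0$ and arbitrarily small in $X$, for which no Lipschitz solution exists on $(-\delta,\delta)\times[0,\delta)$ for any $\delta>0$.*

*Consequently, for $s\geq 1$, all sufficiently small compactly supported $C^s$ data have a local $C^1$ solution if and only if $s>3/2$. The same holds with $C^s$ replaced by $W^{s,p}$, for any $2\le p<\infty$.*

**Remark 1.1.** For MHD, these results cover every constant state not covered by the $C^1$ theory. If $\kappa\ne0$ and $H_\perp\ne0$, then (1.2) is strictly hyperbolic. If $\kappa=0$, its multiplicities are constant. In both cases there is locally a smooth basis of eigenvectors.

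**Remark 1.2.** Theorem 1.2 shows that John's lifespan lower bound $T\gtrsim\|\partial_x\Phi_0\|_{L^\infty}^{-1}$ fails without strict hyperbolicity. Theorem 1.3 does not exclude weak solutions which contain shocks at all small positive times.

Elastic plane waves in an isotropic material satisfy

$$\partial_tz=\partial_xu,\qquad \partial_tu=\partial_x\nabla W(z),\qquad z=(\xi,\zeta)\in\mathbb R\times\mathbb R^2.\tag{1.3}$$

The energy $W$ is a smooth function of $\xi$ and $|\zeta|^2$, with expansion

$$W=\tfrac12c_1^2\xi^2+\tfrac12c_2^2|\zeta|^2+\tfrac12W_3\,\xi|\zeta|^2+\tfrac14W_4|\zeta|^4+O\big((|\xi|+|\zeta|^2)^3\big),\qquad c_1>c_2>0.$$

Deleting $\xi$ and the longitudinal component of $u$ gives the plane wave Maxwell equations in an isotropic dielectric. In that case $\zeta$ is the electric displacement and $u$ is the magnetic field rotated by a right angle.

**Theorem 1.4 (Elastic and electromagnetic waves).** *Theorems 1.2 and 1.3 hold for (1.3) whenever*

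$$\mathcal D:=2W_4-\frac{W_3^2}{c_1^2-c_2^2}\ne0.$$

*This includes every Saint Venant–Kirchhoff material. They also hold for the Maxwell equations whenever $W_4\ne0$, that is, for Kerr media.*

### 1.2. Difficulties and strategies

**• Focusing in one dimension.** A transverse simple wave delays the two polarizations of a short pulse by different amounts. We arrange a sequence of such waves with dyadic delays, turning the axes by $45^\circ$ at each step. Backward in time, $k$ of them divide a pulse into $2^k$ pulses of relative height $2^{-k/2}$. This gains half a derivative. The algebra is that of the Rudin–Shapiro construction [16], and it is used in optics to shape pulses with birefringent crystals [18]. Here the crystals must themselves be small smooth solutions of (1.1).

**• An unbounded number of eigenvalue crossings.** A pulse of width $\ell$ has to pass through about $\log(1/\ell)$ waves. Inside each one, reflection symmetry separates the two polarizations exactly in the linearized equation. We therefore never divide by $\lambda_\parallel-\lambda_\perp$. The nonlinear errors are small because the pulse is steep only during a short final part of this passage.

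**• The endpoint $s=3/2$.** At this exponent, a single frequency gives only bounded amplification. We use the same background to focus $M$ dyadic frequencies at one point. Their gradients add up, while their initial $C^{3/2}$ norms do not.

**• Lack of genuine nonlinearity.** Transverse waves have no quadratic self-interaction at $\Phi=0$. We send the focused pulse into one more simple wave. On its plateau, the system is strictly hyperbolic and the pulse belongs to a genuinely nonlinear family.

### 1.3. Main steps in the proof

**Step 1: Structure (Sections 2 and 3).** We set up the decomposition of waves and verify (H1)–(H3) for MHD.

**Step 2: A priori estimates (Subsection 4.1).** We prove a stability estimate valid across eigenvalue crossings, and a shock criterion that tolerates the resulting errors.

**Step 3: The data (Subsections 4.2 and 4.3).** We compute the effect of one simple wave on a pulse. We then design the background and the incoming pulses.

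**Step 4: Shock formation (Subsections 4.4–4.6).** We follow the nonlinear solution through focusing, steepening and blow-up.

**Step 5: Ill-posedness (Section 5).** We superpose a sequence of shock-forming data.

Section 6 treats MHD with $C_a=c$, and Section 7 proves Theorem 1.4.

### 1.4. Other related works

Rotationally invariant systems were studied by Brio–Hunter [5] and Freistühler [8]. Proving ill-posedness through the collapse of characteristics goes back to Lindblad [14]. An–Chen–Yin [1, 2, 3] developed this approach for MHD and elasticity, in multidimensional Sobolev spaces that do not control the Lipschitz norm. Our use of the inverse density in Lemma 4.2 follows Christodoulou–Perez [6] and [1]. The expansion in Subsection 4.5 is weakly nonlinear geometric optics, as in Hunter–Keller [11].

## 2. Decomposition of waves

Let $V\ge1$ bound the absolute values of the eigenvalues of $A$ on $\mathcal B$. We use two standard facts about symmetrizable systems.

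**(F1)** ([13, 15]; see also [4, Chapter 10].) Suppose the datum is a constant plus a function in $H^s$, $s>3/2$, and takes values in a compact subset of $\mathcal B$. Then there is a unique local solution which is continuous in time with values in that class, and it is $C^1$. If the perturbation is in $C_c^\infty$, the solution is smooth. It can be continued as long as it stays in a compact subset of $\mathcal B$ and $\|\partial_x\Phi\|_{L^\infty}$ stays bounded.

**(F2)** Two Lipschitz solutions with values in $\mathcal B$ which agree on $[x_1,x_2]$ at time $t_0$ agree on $[x_1+V(t-t_0),x_2-V(t-t_0)]$ at later times $t$. This follows by integrating over the trapezoid the identity

$$\partial_t(A_0\Theta\cdot\Theta)+\partial_x(A_0A\Theta\cdot\Theta)=O(|\Theta|^2)$$

for their difference $\Theta$.

We next recall John's decomposition [12]. Near a state where $A$ has distinct eigenvalues $\lambda_1<\lambda_2<\cdots$, choose smooth eigenvectors with $l_ir_j=\delta_{ij}$. Put $w_i=l_i\partial_x\Phi$, so that

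$$\partial_x\Phi=\sum_k w_kr_k,\qquad \partial_t\Phi=-\sum_k\lambda_kw_kr_k.$$

Equality of the mixed derivatives gives

$$\partial_tw_i+\partial_x(\lambda_iw_i)=\mathcal N_i:=\sum_{k\ne m}\gamma^i_{km}w_kw_m,\qquad \gamma^i_{km}=(\lambda_m-\lambda_k)\,l_i(\nabla r_k\cdot r_m).\tag{2.1}$$

Let $X_i(z,t)$ be the $i$-th characteristic starting from $z$. Its *inverse density* is $\rho_i=\partial_zX_i$, which is initially $1$ and remains positive while the solution is smooth. Set $v_i=\rho_iw_i$, $c^i_m=\nabla\lambda_i\cdot r_m$ and $\partial_{s_i}=\partial_t+\lambda_i\partial_x$. Then

$$\partial_{s_i}w_i=-w_i\sum_mc^i_mw_m+\mathcal N_i,\tag{2.2}$$

$$\partial_{s_i}\rho_i=c^i_iv_i+\rho_i\sum_{m\ne i}c^i_mw_m,\qquad \partial_{s_i}v_i=\rho_i\mathcal N_i.\tag{2.3}$$

## 3. Proof of Theorem 1.1

The system (1.2) is invariant under the simultaneous action of $O(2)$ on $u_\perp$ and $H_\perp$. In the variables $(P,u_1,u_\perp,H_\perp,S)$, it is symmetrized by $\operatorname{diag}((\varrho c^2)^{-1},\varrho,\varrho I,I,1)$. This gives (H1).

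The eigenvalues are $u_1$, $u_1\pm C_a$ and $u_1\pm C$, where $C^2$ is either root of

$$(C^2-c^2)(C^2-C_a^2)=C^2|H_\perp|^2/\varrho.\tag{3.1}$$

The block $A_\perp$ has eigenvalues $u_1\pm C_a$. The matrix $A_\parallel(0)$ has the distinct eigenvalues $0,\pm c,\pm C_a$, which gives (H2).

If $H_\perp\ne0$, the left side of (3.1) minus the right side is positive at $C^2=0$ and negative at $C^2=C_a^2$. Hence all seven eigenvalues are distinct.

On $E_\parallel$, write $H_\perp=He_\parallel$. Normalize the eigenvectors with eigenvalues near $\pm C_a$ to have $H$-component $1$, so that $H=\beta$ on $\Gamma(\beta)$. The root of (3.1) near $C_a$ is

$$C=C_a+\frac{C_aH^2}{2\varrho(C_a^2-c^2)}+O(H^4).$$

Since $\lambda_\parallel-\lambda_\perp=C-C_a$, this gives the value of $g$.

The components of $r_\parallel$ along $\varrho$, $u_1$ and $S$ are $H/(C^2-c^2)$, $CH/(\varrho(C^2-c^2))$ and $0$. Using $\partial_\varrho C_a=-C_a/(2\varrho)$, we obtain on $\Gamma(\beta)$

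$$\nabla\lambda_\parallel\cdot r_\parallel=\Big(\frac C\varrho+\partial_\varrho C\Big)\frac{H}{C^2-c^2}+\partial_HC=g\beta+2g\beta+O(\beta^2).$$

This proves (H3). ∎

## 4. Proof of shock formation (Theorem 1.2)

In this section the system is birefringent. The change of variable $x\mapsto(x-\nu t)/(\mu-\nu)$ preserves (H1)–(H3), and it changes norms and supports by fixed factors. We may therefore assume

$$\nu=0,\qquad\mu=1.$$

For each $\varepsilon>0$, we will construct a datum at $t=-1$, supported in $[-2,5]$ and of $X$-norm at most $\varepsilon$, which forms a shock near $t=3$. Scaling will then give the theorem.

### 4.1. A priori estimates

For $0<\ell\le1$, let $D=\ell\partial_x$ and define

$$\|\Theta\|_\ell^2=\ell^{-3}\sum_{k=0}^2\|D^k\Theta\|_{L^2}^2 .$$

The inequality $\|h\|_{L^\infty}^2\le\|h\|_{L^2}\|h'\|_{L^2}$ gives

$$\|\Theta\|_{L^\infty}\le\ell\|\Theta\|_\ell,\qquad\|\partial_x\Theta\|_{L^\infty}\le\|\Theta\|_\ell,\qquad \|\partial_x\Theta\|_{L^2}\le\ell^{1/2}\|\Theta\|_\ell .\tag{4.1}$$

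We write $\mathcal E[\Phi^a]=\partial_t\Phi^a+A(\Phi^a)\partial_x\Phi^a$ for the residual of an approximate solution.

**Lemma 4.1 (Stability).** *Let $\ell\to0$ along a sequence. For each $\ell$, let $\Phi^a$ be smooth and compactly supported on $[t_0,t_1]\times\mathbb R$, with values in a fixed compact subset of $\mathcal B$. Assume*

$$|\partial_x^k\Phi^a|\le C\ell^{1-k}\quad(1\le k\le3),\qquad \int_{t_0}^{t_1}\|\mathcal E[\Phi^a]\|_\ell\,dt\to0 .$$

*Let $\Phi$ solve (1.1) with $C_c^\infty$ data such that $\|(\Phi-\Phi^a)(t_0)\|_\ell\to0$. Then, for small $\ell$, the solution is smooth on $[t_0,t_1]$, and $\sup_t\|\Phi-\Phi^a\|_\ell\to0$.*

*Proof.* The difference $\Theta=\Phi-\Phi^a$ satisfies

$$\partial_t\Theta+A(\Phi)\partial_x\Theta=-\big(A(\Phi^a+\Theta)-A(\Phi^a)\big)\partial_x\Phi^a-\mathcal E[\Phi^a].$$

Make the bootstrap assumption $\|\Theta\|_\ell\le1$. By (4.1), $\Phi$ stays in a compact subset of $\mathcal B$ and has bounded first derivatives. Since $D^k\partial_x\Phi^a$ is bounded for $k\le2$, the first term on the right has norm at most $C\|\Theta\|_\ell$.

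Writing $A=A(\Phi)$, the commutators are

$$[D,A]\partial_x\Theta=(\partial_xA)D\Theta,\qquad [D^2,A]\partial_x\Theta=2(\partial_xA)D^2\Theta+(\ell\partial_x^2A)D\Theta .$$

We have $|\ell\partial_x^2A|\le C(1+\ell|\partial_x^2\Theta|)$ and $|D\Theta|\le\ell$. Both commutators are therefore bounded pointwise by $C(|D\Theta|+|D^2\Theta|)$.

The energy estimate with symmetrizer $A_0(\Phi)$ and Grönwall's inequality yield

$$\|\Theta(t)\|_\ell\le C\|\Theta(t_0)\|_\ell+C\int_{t_0}^t\|\mathcal E[\Phi^a]\|_\ell\,dt'=o(1).$$

This improves the bootstrap assumption, and (F1) gives existence up to $t_1$. ∎

The next lemma is a variant of John's theorem. Its proof uses Glimm's interaction functional [9], in the form for smooth solutions found in [17].

**Lemma 4.2 (Shock criterion).** *Suppose $A(\Phi_*)$ has distinct eigenvalues, where $\Phi_*\in\mathcal B$. Fix $i$ with $c_*=c_i^i(\Phi_*)\ne0$, and fix $0<\tau_0<1$. Consider a sequence of data in $\Phi_*+C_c^\infty$ at $t=0$, such that $\|w_i\|_{L^\infty}$ is bounded and*

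$$\|\partial_x\Phi\|_{L^1}\to0,\qquad\max_{j\ne i}\|w_j\|_{L^\infty}\to0,\qquad\max_x(-c_*w_i)\to1/\tau_0 .$$

*Then the lifespans $T$ tend to $\tau_0$, and $\sup_{t<T}\|\Phi-\Phi_*\|_{L^\infty}\to0$. For all but finitely many of the data, there is $z_0$ such that $\rho_i(z_0,t)\to0$ and $|w_i(X_i(z_0,t),t)|\to\infty$ as $t\to T$.*

*Proof.* We work on $0\le t<\min(T,1)$.

*Step 1. Integral estimates.* Define

$$\mathcal L=\sum_j\|w_j\|_{L^1},\qquad \mathcal I=\sum_{j<k}\int|w_jw_k|\,dx,\qquad \mathcal Q=\sum_{j<k}\iint_{x<y}|w_k(x)||w_j(y)|\,dx\,dy .$$

Let $\theta=\mathcal L(0)=o(1)$, and assume $\mathcal L\le2\theta$. Then $|\Phi-\Phi_*|\le C\theta$, so the eigenvalues are separated by a fixed $\sigma_0>0$. By (2.1),

$$\partial_t|w_j|+\partial_x(\lambda_j|w_j|)=\operatorname{sgn}(w_j)\mathcal N_j\quad\text{almost everywhere}.\tag{4.2}$$

Hence $\mathcal L'\le C\mathcal I$ and $\mathcal Q'\le(-\sigma_0+C\mathcal L)\mathcal I$. It follows that $\int\mathcal I\,dt\le C\theta^2$ and $\mathcal L\le\theta+C\theta^2$, which improves the assumption.

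Integrating (4.2) over the region to the left of a $k$-th characteristic gives

$$\int|w_j(X_k(z,t),t)|\,dt\le C\theta\qquad(j\ne k).\tag{4.3}$$

*Step 2. The other families.* Let $\check W(t)$ be the supremum of $|w_j|$ over $j\ne i$ up to time $t$. Fix $j\ne i$. In any product $w_kw_m$ with $k\ne m$, the factors can be ordered so that the first index differs from $i$ and the second differs from $j$. Thus (2.2) implies

$$|\partial_{s_j}w_j|\le C\check W^2+C\check W\sum_{m\ne j}|w_m|.$$

By (4.3), $\check W\le\check W(0)+C\check W^2+C\theta\check W$. Continuity gives $\check W=o(1)$.

*Step 3. The inverse density.* Equations (2.3) now read

$$\partial_{s_i}\rho_i=(c_*+o(1))v_i+o(1)\rho_i,\qquad \partial_{s_i}v_i=o(1)v_i+o(1)\rho_i .$$

Therefore, uniformly in $z$ and $t$,

$$v_i(z,t)=w_i(z,0)+o(1),\qquad\rho_i(z,t)=1+tc_*w_i(z,0)+o(1).\tag{4.4}$$

Since $\rho_i>0$, we get $T\le\tau_0+o(1)<1$. By (F1) and the first two steps, $w_i=v_i/\rho_i$ is unbounded as $t\to T$.

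The function $\rho_i$ has bounded time derivative, so it extends continuously to $t=T$. It equals $1$ for large $|z|$. Hence $\rho_i(z_0,T)=0$ for some $z_0$.

At this point (4.4) gives $Tc_*w_i(z_0,0)=-1+o(1)$. It follows that $T\ge\tau_0-o(1)$ and that $|v_i(z_0,t)|$ is bounded away from zero. The lemma follows. ∎

### 4.2. Passage through one simple wave

Let $\sigma(\beta)$ be the eigenvalue of $A(\Gamma(\beta))$ with eigenvector $\Gamma'(\beta)$. For $\alpha\in\{\parallel,\perp\}$, abbreviate $\lambda_\alpha(\beta)=\lambda_\alpha(\Gamma(\beta))$. By (H1), the simple eigenvalues of the two blocks are even in $q$. Since $\Gamma'(0)$ has no $p$-component,

$$\sigma(\beta)=O(\beta^2),\qquad\lambda_\alpha(\beta)=1+O(\beta^2).$$

Let $\beta(t,x)$ solve

$$\partial_t\beta+\sigma(\beta)\partial_x\beta=0,\qquad\beta(0,\cdot)=\beta_0\in C_c^\infty(I),\tag{4.5}$$

where $I$ is an open interval and $\|\beta_0\|_{C^1}$ is small. The formula $\beta(t,z+t\sigma(\beta_0(z)))=\beta_0(z)$ shows that $\beta$ is smooth for $|t|\le4$. Its support does not move, because $\sigma(0)=0$.

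The function $U=\Gamma(\beta)$ is an exact solution of (1.1). The linearized operator at $U$ is

$$L\Psi=\partial_t\Psi+A(U)\partial_x\Psi+(\nabla_\Psi A)(U)\,\partial_xU,$$

where $\nabla_\Psi$ denotes the directional derivative in state space.

**The phases.** Define $n_\alpha(\beta)$ by the regular ODE

$$(\lambda_\alpha n_\alpha)'=\sigma n_\alpha',\qquad n_\alpha(0)=1 .$$

Then $n_\alpha=2-\lambda_\alpha+O(\beta^3)$. By (4.5), we have $\partial_tn_\alpha(\beta)+\partial_x(\lambda_\alpha n_\alpha)(\beta)=0$. Set

$$\varphi_\alpha(t,x)=t-x-\int_{-\infty}^x\big(n_\alpha(\beta(t,x'))-1\big)\,dx'.\tag{4.6}$$

It follows that

$$\partial_x\varphi_\alpha=-n_\alpha,\qquad \partial_t\varphi_\alpha+A(U)\partial_x\varphi_\alpha=-n_\alpha\big(A(U)-\lambda_\alpha\big).\tag{4.7}$$

To the left of the wave, $\varphi_\alpha=t-x$. To its right, $\varphi_\alpha=t-x-h^\alpha$, where the delay

$$h^\alpha=\int\big(n_\alpha(\beta_0)-1\big)\,dx\tag{4.8}$$

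is independent of time.

**The amplitudes.** Write $r_\parallel(0)=r\otimes e_\parallel$ with $r\in\mathbb R^d$. Let $R_\alpha(\beta)$ be a scalar multiple of $r_\alpha(\Gamma(\beta))$ with $R_\alpha(0)=r\otimes e_\alpha$, and put

$$G_\alpha=(A-\sigma)R_\alpha'+(\nabla_{R_\alpha}A)\Gamma' .$$

Reflection symmetry shows that $G_\alpha\in E_\alpha$.

Choose the scalar multiple so that the left eigenvector of $A_\alpha$ for $\lambda_\alpha$ annihilates $G_\alpha$. This is a homogeneous linear ODE with leading coefficient $\lambda_\alpha-\sigma\ne0$. Since $\lambda_\alpha$ is a simple eigenvalue *of the block $A_\alpha$*, even at $\beta=0$, there is a smooth $Z_\alpha(\beta)\in E_\alpha$ with

$$n_\alpha(A-\lambda_\alpha)Z_\alpha=G_\alpha .$$

Let $F$ be a scalar function with primitive $\mathcal F$. By (4.7), $L(F(\varphi_\alpha)R_\alpha)=F(\varphi_\alpha)\,\partial_x\beta\,G_\alpha$. Using (4.7) once more, we obtain the exact identity

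$$L\Big(F(\varphi_\alpha)R_\alpha+\mathcal F(\varphi_\alpha)\,\partial_x\beta\,Z_\alpha\Big)=\mathcal F(\varphi_\alpha)\,L\big(\partial_x\beta\,Z_\alpha\big).\tag{4.9}$$

Thus, to leading order, each polarization leaves the wave with its shape unchanged and with delay $h^\alpha$.

### 4.3. Initial data designed for focusing

The parameters will be chosen in this order: a large integer $J$ and a small $b>0$, then a large integer $M$, and finally $N\to\infty$. We set $\ell=2^{-N}$.

**The background.** For $J\le j\le N$, let

$$I_j=\Big(-\frac1j,-\frac1{j+1}\Big),\qquad\omega_j=|I_j|=\frac1{j(j+1)} .$$

Fix a nonzero $\chi\in C_c^\infty((0,1))$. Let $\beta_j$ solve (4.5) with datum $b_j\chi((x+1/j)/\omega_j)$. By (4.8) and (H3), its delays satisfy

$$h_j^\parallel-h_j^\perp=\omega_j\Big(-g\,b_j^2\int\chi^2+O(b_j^3)\Big).$$

For $J$ large, the intermediate value theorem gives $0<b_j\le Cj2^{-j/2}$ such that

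$$|h_j^\parallel-h_j^\perp|=2^{-j}.\tag{4.10}$$

The corresponding phases $\varphi_{j,\alpha}$ and delays satisfy

$$|h_j^\alpha|+|\varphi_{j,\alpha}-(t-x)|\le C\omega_jb_j^2\le C2^{-j}.\tag{4.11}$$

Next, fix $\chi_*\in C_c^\infty((1,5))$ with $0\le\chi_*\le1$ and $\chi_*=1$ on $[3/2,9/2]$. Let $\beta_*$ solve (4.5) with datum $b\chi_*$. With $Q_j$ the rotation by $j\pi/4$, define

$$U=\Gamma(\beta_*)+\sum_{j=J}^NQ_j\Gamma(\beta_j).$$

The summands have disjoint supports, so $U$ solves (1.1) for $|t|\le4$.

Since $\|\beta_j(0)\|_{C^k}\le C_kj^{2k+1}2^{-j/2}$, every derivative of $U$ is bounded uniformly in $N$. The same holds for the derivatives of the phases, and for the coefficients in (4.9) and their derivatives. We take $J\geq4$ large and $b$ small so that

$$\sup_{|t|\le4}\|U(t)\|_X\le\varepsilon/2\qquad\text{for all }N.\tag{4.12}$$

Let $\varphi$ be the parallel phase (4.6) of $\beta_*$, and let $x=Y(t)$ be the curve $\varphi=0$. Then $Y(0)=0$ and $Y'=1+O(b^2)$. For small $b$ and $0\le t\le4$, we have

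$$|Y(t)-t|\le\tfrac1{20},\qquad U=\Phi_*:=\Gamma(b)\quad\text{for }\tfrac74\le x\le\tfrac{17}4.\tag{4.13}$$

Put $a(\beta)=\nabla\lambda_\parallel\cdot R_\parallel=g'\beta+O(\beta^2)$, and define

$$K(t)=-\int_0^t(n_\parallel a)\big(\beta_*(t',Y(t'))\big)\,dt'.\tag{4.14}$$

Since $0\le\beta_*\le b$, the function $K'$ does not change sign. It is a nonzero constant on $[2,4]$. Hence $K(3)\ne0$, and $0\le K(t)/K(3)<1$ for $0\le t<3$.

**The transfer operators.** Let $P_j^\alpha$ be the orthogonal projection of $\mathbb R^2$ onto the line through $Q_je_\alpha$. For $F:\mathbb R\to\mathbb R^2$, set

$$(T_jF)(\tau)=\sum_\alpha P_j^\alpha F(\tau-h_j^\alpha),\qquad\mathcal M_j=T_j^{-1}\cdots T_N^{-1},\qquad\mathcal M_{N+1}=I .$$

These operators are Fourier multipliers with unitary symbols. They commute with differentiation and preserve every $H^s$ norm. The inverse $T_j^{-1}$ is obtained by changing the signs of the delays.

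**Lemma 4.3 (Spreading).** *Let $J\le m\le N$. Suppose $G\in C_c^\infty(\mathbb R;\mathbb R^2)$ is supported in an interval of length $2^{-m}$. Then*

$$\|\mathcal M_jG\|_{L^\infty}\le6\cdot2^{j/2-m}\|G'\|_{L^2},\qquad J\le j\le N+1 .$$

*Proof.* By (4.10), applying $T_k^{-1}$ lengthens a supporting interval by at most $2^{-k}$. If $j\ge m$, then $\mathcal M_jG$ is supported in an interval of length $3\cdot2^{-m}$. Cauchy–Schwarz gives

$$\|\mathcal M_jG\|_{L^\infty}\le2\cdot2^{-m/2}\|G'\|_{L^2},$$

which proves the claim in this case.

If $j<m$, expand $T_j^{-1}\cdots T_{m-1}^{-1}(\mathcal M_mG)$ into its $2^{m-j}$ terms. Each term is a translate of $\mathcal M_mG$ multiplied by a product $P_j^{\alpha_j}\cdots P_{m-1}^{\alpha_{m-1}}$. Consecutive axes meet at $45^\circ$, so this product has norm $2^{-(m-j-1)/2}$.

By (4.10) and the uniqueness of binary expansions, the translations in any two terms differ by a nonzero multiple of $2^{1-m}$. At most two terms are therefore nonzero at a given point. Hence

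$$\|\mathcal M_jG\|_{L^\infty}\le2\cdot2^{-(m-j-1)/2}\cdot2\cdot2^{-m/2}\|G'\|_{L^2}.\qquad∎$$

**The pulse.** Fix an odd $\psi\in C_c^\infty((-\frac12,\frac12))$ with $|\psi'|\le1=\psi'(0)$. Define

$$f_0(y)=-\frac1{MK(3)}\sum_{k=0}^{M-1}2^k\psi(2^{-k}y).$$

This function is odd and independent of $N$, and it satisfies

$$|K(3)f_0'|\le1,\qquad K(3)f_0'(0)=-1.\tag{4.15}$$

For $N\geq J+M$, let $\psi_m(\tau)=2^{-m}\psi(2^m\tau)e_\parallel$, and put

$$F_{N+1}(\tau)=\ell f_0(\tau/\ell)e_\parallel=-\frac1{MK(3)}\sum_{m=N-M+1}^N\psi_m(\tau),\qquad F_j=\mathcal M_jF_{N+1}.$$

Thus $T_jF_j=F_{j+1}$. The initial datum is

$$\Phi(-1,x)=U(-1,x)+r\otimes F_J(-1-x).\tag{4.16}$$

**Proposition 4.4 (Size of the datum).** *There is a constant $C$, independent of $M$ and $N$, such that $\|F_J\|_X\le CM^{-1/2}$.*

*Proof.* Applying Lemma 4.3 to the derivatives of $\psi_m$, we find

$$\|\partial^k\mathcal M_j\psi_m\|_{L^\infty}\le C\,2^{j/2}\,2^{m(k-3/2)},\qquad-1\le k\le3.\tag{4.17}$$

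Here $\partial^{-1}$ denotes the compactly supported primitive, which exists because $\psi$ is odd.

The cases $k=0,1$ give $\|F_J\|_{C^1}\le C/M$. The cases $k=1,2$ give

$$|F_J'(\tau+h)-F_J'(\tau)|\le\frac CM\sum_{m}\min\big(2^{-m/2},|h|2^{m/2}\big)\le\frac CM|h|^{1/2}.$$

For $m\le m'$, we have

$$|\langle\psi_m,\psi_{m'}\rangle_{H^{3/2}}|\le\|\psi_m\|_{H^2}\|\psi_{m'}\|_{H^1}\le C2^{(m-m')/2}.$$

Summing over $m$ and $m'$ yields $\|F_J\|_{H^{3/2}}^2=\|F_{N+1}\|_{H^{3/2}}^2\le C/M$. ∎

By (4.12) and Proposition 4.4, we can fix $M$ so that (4.16) has $X$-norm at most $\varepsilon$ for all large $N$. From now on, constants may depend on $J,b,M$ but not on $N$, and $o(1)$ refers to $N\to\infty$.

### 4.4. Focusing

**Proposition 4.5.** *For large $N$, the solution with datum (4.16) is smooth on $[-1,0]$, and*

$$\big\|\Phi(0,x)-U(0,x)-\ell f_0(-x/\ell)R_\parallel(0)\big\|_\ell=o(1).$$

*Proof.* Put $F_j^\alpha=F_j\cdot Q_je_\alpha$, and let $\mathcal F_j^\alpha$ be its compactly supported primitive. For $-1\le t\le0$, define

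$$\Psi=\begin{cases}
r\otimes F_J(t-x),&x\le-1/J,\\[2pt]
Q_j\sum_\alpha\Big(F_j^\alpha(\varphi_{j,\alpha})R_\alpha(\beta_j)+\mathcal F_j^\alpha(\varphi_{j,\alpha})\,\partial_x\beta_j\,Z_\alpha(\beta_j)\Big),&x\in I_j,\\[2pt]
r\otimes F_{N+1}(t-x),&x\ge-1/(N+1).
\end{cases}$$

Near the left end of $I_j$, the middle expression equals $r\otimes F_j(t-x)$. Near the right end, it equals $r\otimes(T_jF_j)(t-x)=r\otimes F_{j+1}(t-x)$. The pieces therefore join smoothly.

*Supports.* By (4.11), $F_j$ and its primitive are supported in $|\tau|\le2^M\ell+C_12^{-j}$, where $C_1$ is independent of $J,M,N$. After enlarging $C_1$, the part of $\Psi$ in $I_j$ is supported in

$$|t-x|\le2^M\ell+C_12^{-j}\le\omega_j/2.\tag{4.18}$$

The last inequality holds for all $J\le j\le N$, provided $J$ was chosen large at the outset and $N$ is large. The two outer pieces obey (4.18) with $j=J$ and $j=N+1$.

Consequently, only the left piece is present at $t=-1$, and only the right piece is present at $t=0$. Also, $\Psi$ never meets the support of $\beta_*$, and the datum (4.16) is supported in $[-2,5]$.

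*Sizes.* Let $\vartheta_j=2^{(j-N)/2}$. By (4.17),

$$|\partial^kF_j|\le C\ell^{1-k}\vartheta_j,\qquad-1\le k\le3 .$$

Thus $|D^k\Psi|\le C\ell\vartheta_j$ in $I_j$ for $0\le k\le3$. The outer pieces satisfy this bound with $j=J$ and $j=N+1$. Hence $U+\Psi$ satisfies the pointwise assumptions of Lemma 4.1.

*Residual.* We have

$$\mathcal E[U+\Psi]=L\Psi+\big(A(U+\Psi)-A(U)\big)\partial_x\Psi+\big(A(U+\Psi)-A(U)-\nabla_\Psi A(U)\big)\partial_xU .\tag{4.19}$$

In $I_j$, the term $L\Psi$ is given by (4.9) and rotational invariance. In the outer pieces it vanishes. For $k\le2$, we obtain on the piece with index $j$

$$|D^k\mathcal E[U+\Psi]|\le C(\ell^2\vartheta_j+\ell\vartheta_j^2)\le C\ell\vartheta_j^2 .$$

By (4.18), the support of this piece at a fixed time has length at most $C2^{-j}=C\ell\vartheta_j^{-2}$. Its contribution to $\|\mathcal E[U+\Psi]\|_\ell$ is therefore at most

$$C\ell^{-3/2}\cdot\ell\vartheta_j^2\cdot\ell^{1/2}\vartheta_j^{-1}=C\vartheta_j .$$

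The piece in $I_j$ is present for a time at most $2\omega_j$. The right piece is present for a time at most $2/N$. It follows that

$$\int_{-1}^0\|\mathcal E[U+\Psi]\|_\ell\,dt\le C\Big(\vartheta_J+\sum_{j=J}^N\omega_j2^{(j-N)/2}+\frac1N\Big)\to0,$$

by dominated convergence, since $\sum\omega_j<\infty$. Lemma 4.1 completes the proof. ∎

### 4.5. Steepening

Set $\tau_0=1/(20V)$ and $t_*=3-\tau_0$. Let $f(t,y)$ solve

$$\partial_tf+K'(t)f\partial_yf=0,\qquad f(0,\cdot)=f_0 .\tag{4.20}$$

The solution is $f(t,y+K(t)f_0(y))=f_0(y)$. By (4.15), the Jacobian $1+K(t)f_0'$ is positive for $t<3$. Thus $f$ is smooth on $[0,t_*]$. It is odd and compactly supported in $y$, so its primitive $\mathfrak f=\int_{-\infty}^yf$ is compactly supported too.

Write $s=-K(3)f_0'(y)\in[-1,1]$. On the characteristic from $y$,

$$-K'(t_*)\,\partial_yf(t_*)=\frac{K'(t_*)}{K(3)}\cdot\frac{s}{1-sK(t_*)/K(3)} .$$

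The right side increases with $s$, and $s=1$ at $y=0$. Since $K'$ is constant on $[t_*,3]$,

$$\max_y\big(-K'(t_*)\,\partial_yf(t_*,y)\big)=\frac{K'(t_*)}{K(3)-K(t_*)}=\frac1{\tau_0}.\tag{4.21}$$

In the rest of this section, $n,\lambda,R,Z$ denote the parallel quantities of Subsection 4.2. Differentiating the eigenvalue equation in the direction $R$ shows that there is a smooth $\widetilde Z(\beta)\in E_\parallel$ with

$$(\nabla_RA)R=aR+(A-\lambda)\widetilde Z .\tag{4.22}$$

Define

$$\Psi_*=\ell fR+\ell^2\,\mathfrak f\,\partial_x\beta_*\,Z-\tfrac12\ell^2f^2\widetilde Z .$$

Here $f$ and $\mathfrak f$ are evaluated at $(t,\varphi/\ell)$, and the vectors are evaluated at $\beta_*$.

**Proposition 4.6.** *For large $N$, the solution is smooth on $[0,t_*]$, and $\Theta:=\Phi-U-\Psi_*$ satisfies $\sup_{0\le t\le t_*}\|\Theta\|_\ell=o(1)$.*

*Proof.* The function $\Psi_*$ is supported in $|x-Y(t)|\le C\ell$. Since $Y\ge0$ and $N\ell\to0$, this set lies to the right of all the $I_j$. Thus $U=\Gamma(\beta_*)$ there. At $t=0$, Proposition 4.5 gives $\|\Theta\|_\ell=o(1)$, because the $\ell^2$ terms have norm $O(\ell)$.

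Write $O_\ell(\ell^2)$ for a function whose derivatives $D^k$, $0\le k\le2$, are $O(\ell^2)$. By (4.9) and (4.7),

$$L\Psi_*=\ell\,\partial_tf\,R+\ell\,nf\partial_yf\,(A-\lambda)\widetilde Z+O_\ell(\ell^2).$$

The remaining terms in (4.19) add up to $-\ell\,nf\partial_yf\,(\nabla_RA)R+O_\ell(\ell^2)$. Using (4.22) and (4.20), we obtain

$$\mathcal E[U+\Psi_*]=-\ell\big(K'(t)+(na)(\beta_*)\big)f\partial_yf\,R+O_\ell(\ell^2).$$

The factor in parentheses is smooth and independent of $N$. By (4.14), it vanishes at $x=Y(t)$. The whole residual is therefore $O_\ell(\ell^2)$ on an interval of length $C\ell$, so $\|\mathcal E[U+\Psi_*]\|_\ell\le C\ell$.

Finally, $|D^k\Psi_*|\le C\ell$ for $k\le3$, and Lemma 4.1 applies. ∎

### 4.6. Shock formation

Let $x_*=Y(t_*)$. We compare $\Phi$ with the two solutions whose data at time $t_*$ are

$$\Phi^{\rm in}=\Phi_*+\Psi_*+\Theta,\qquad\Phi^{\rm out}=U+\Theta .$$

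Lemma 4.1, with $\Phi^a=U$, shows that $\Phi^{\rm out}$ is smooth on $[t_*,4]$ and uniformly close to $U$.

We apply Lemma 4.2 to $\Phi^{\rm in}$, with initial time $t_*$. By (H3), $A(\Phi_*)$ has distinct eigenvalues, and $\Phi_*$ does not depend on $N$. Let $i$ be the family with $\lambda_i(\Phi_*)=\lambda_\parallel(b)$, normalized by $r_i(\Phi_*)=R(b)$. Then $c_*=a(b)\ne0$.

By (F2), $\Theta(t_*)$ is supported in an interval independent of $N$. Hence (4.1), (4.13) and Proposition 4.6 give, at $t=t_*$,

$$\|\partial_x\Phi^{\rm in}\|_{L^1}\le C\ell^{1/2},\qquad\partial_x\Phi^{\rm in}=-n(b)\,\partial_yf(t_*,\varphi/\ell)\,R(b)+o(1)\quad\text{in }L^\infty .$$

It follows that $w_j=o(1)$ for $j\ne i$, and that

$$c_*w_i=K'(t_*)\,\partial_yf(t_*,\varphi/\ell)+o(1).$$

Together with (4.21), this verifies all the assumptions of Lemma 4.2. Thus $\Phi^{\rm in}$ forms a shock at a time $T=t_*+\tau_0+o(1)=3+o(1)$. By (4.4), the singular characteristic starts in the support of $\Psi_*(t_*)$.

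At time $t_*$, we have $\Phi=\Phi^{\rm in}$ on $|x-x_*|\le1$ and $\Phi=\Phi^{\rm out}$ on $|x-x_*|\ge C\ell$. Moreover, $V(T-t_*)\le1/10$. By (F2), as long as $\Phi$ is smooth and $t<T$,

$$\Phi=\Phi^{\rm in}\ \text{ on }|x-x_*|\le\tfrac12,\qquad\Phi=\Phi^{\rm out}\ \text{ on }|x-x_*|\ge\tfrac14 .$$

By (F1), $\Phi$ is smooth for all $t<T$. The singular characteristic stays in the first region, so $\Phi$ forms a shock at $T$. By (4.12), we also have $|\Phi|\le\varepsilon/2+o(1)\le\varepsilon$ throughout.

Fix a sufficiently large $N$, move the initial time to $0$, and undo the normalization of the speeds. We have obtained a datum of $X$-norm at most $C\varepsilon$, supported in $[-C,C]$, which forms a shock before time $5$. Here $C$ depends only on the system.

For $0<\delta<1$, the function $\Phi(t/\delta,x/\delta)$ is again a solution. Its datum has norm at most $C\delta^{-3/2}\varepsilon$. Choose first $\delta\ll\eta$ and then $\varepsilon\ll\eta\delta^{3/2}$. This proves Theorem 1.2 for birefringent systems. ∎

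## 5. Proof of ill-posedness (Theorem 1.3)

Let $0<\eta\le1/(8+16V)$ be small, and put $\eta_j=4^{-j}\eta$. With the data of Theorem 1.2, define

$$\Phi_0(x)=\sum_{j\ge1}\Phi_0^{(\eta_j)}(x-2^{-j}).$$

Then $\|\Phi_0\|_X\le\eta$. The datum is compactly supported and smooth away from $0$. On $|x-2^{-j}|\le2^{-j-2}$, it coincides with its $j$-th summand.

Let $\Phi_j$ be the solution generated by that summand, and let $(T_j,y_j)$ be its singular point. We have $T_j\le\eta_j$ and $|y_j-2^{-j}|\le(1+V)\eta_j$. The backward triangle

$$\Delta_j=\{0\le t<T_j,\ |x-y_j|\le V(T_j-t)\}$$

contains the singular characteristic. Its base lies in the interior of the interval on which $\Phi_0$ equals the $j$-th summand.

Suppose that a Lipschitz solution $\Phi$ with datum $\Phi_0$ exists on $(-\delta,\delta)\times[0,\delta)$. After reducing $\delta$, it takes values in $\mathcal B$. For large $j$, (F2) shows that $\Phi=\Phi_j$ in a neighborhood of $\Delta_j$ within $\{0\le t<T_j\}$. But $\partial_x\Phi_j$ is unbounded on $\Delta_j$, which is a contradiction.

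The datum belongs to $C^s$ for $1\le s\le3/2$. For $p\ge2$, we also have

$$\iint\frac{|\Phi_0'(x)-\Phi_0'(y)|^p}{|x-y|^{1+p/2}}\,dx\,dy\le C\|\Phi_0\|_{C^{3/2}}^{p-2}\|\Phi_0\|_{H^{3/2}}^2 .$$

Hence $\Phi_0$ is arbitrarily small in $W^{s,p}$ for $1\le s\le3/2$ as well.

Conversely, let $s>3/2$. A compactly supported function in $C^s$, or in $W^{s,p}$ with $p\ge2$, belongs to $H^{s'}$ for every $s'\in(3/2,s)$. If it is small, (F1) provides a local $C^1$ solution. ∎

## 6. Proof of the case $C_a=c$

It remains to prove Theorem 1.2 for MHD at an aligned state with $C_a=c$, where three characteristic speeds coincide.

The equality $C_a=c$ means that $\varrho\,\partial_\varrho P=\kappa^2$. The left side is strictly increasing in $\varrho$. There are therefore aligned states $\Phi'$ arbitrarily close to $0$ at which $C_a\ne c$.

Given $\eta$, take $\chi_\eta\in C_c^\infty((-\eta,\eta))$ equal to $1$ on $[-\eta/2,\eta/2]$. Choose $\Phi'$ as above with $\|\chi_\eta\Phi'\|_X\le\eta/4$. By (F1), the datum $\chi_\eta\Phi'$ has a smooth solution bounded by $\eta$ on some interval $[0,t']$.

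By Theorem 1.1 and Section 4, there are shock-forming perturbations $\Phi_0^{(\eta')}$ of the state $\Phi'$. Take $\eta'\ll\min(\eta/V,t')$, and prescribe the datum

$$\chi_\eta\Phi'+\Phi_0^{(\eta')} .$$

By (F2), its solution equals the shock-forming solution on $|x|\le\eta/4$. It equals the smooth solution with datum $\chi_\eta\Phi'$ on $|x|\ge\eta/8$. By (F1), this description holds up to the shock time, and all the conclusions of Theorem 1.2 follow.

Section 5 uses only Theorem 1.2, (F1) and (F2). Hence Theorem 1.3 also holds in this case. ∎

## 7. Proof for elastic and electromagnetic waves (Theorem 1.4)

The system (1.3) is $O(2)$-invariant and is symmetrized by $\operatorname{diag}(\nabla^2W,I)$. Its characteristic speeds are the positive and negative square roots of the eigenvalues of $\nabla^2W$. Thus (H1) and (H2) hold with $\mu=c_2$ and $\nu=-c_2$.

On $E_\parallel$, regard $\zeta$ as a scalar, and put $\Delta=c_1^2-c_2^2$. Expanding the eigenvalues of $\nabla^2W$ near $c_2^2$, we find, up to $O((|\xi|+\zeta^2)^2)$,

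$$\lambda_\parallel^2=c_2^2+W_3\xi+\Big(3W_4-\frac{W_3^2}\Delta\Big)\zeta^2,\qquad\lambda_\perp^2=c_2^2+W_3\xi+W_4\zeta^2 .$$

Normalize the eigenvectors of $A_\parallel$ with speeds near $\pm c_2$ to have $\zeta$-component $1$. Their $\xi$-component is then $-W_3\zeta/\Delta$ to first order. On $\Gamma(\beta)$, we have $\zeta=\beta$ and $\xi=O(\beta^2)$. Therefore

$$\lambda_\parallel^2-\lambda_\perp^2=\mathcal D\beta^2+O(\beta^3),$$

$$\nabla(\lambda_\parallel^2)\cdot r_\parallel=\Big(6W_4-\frac{3W_3^2}\Delta\Big)\beta+O(\beta^2)=3\mathcal D\beta+O(\beta^2).$$

If $\mathcal D\ne0$, the three eigenvalues of $\nabla^2W$ are positive and distinct for small $\beta\ne0$. So (H3) holds with $g=\mathcal D/(2c_2)$ and $g'=3g$.

For a Saint Venant–Kirchhoff material,

$$W=\tfrac12c_1^2\big(\xi+\tfrac12\xi^2+\tfrac12|\zeta|^2\big)^2+\tfrac12c_2^2|\zeta|^2 .$$

Here $W_3=c_1^2$ and $W_4=c_1^2/2$, which gives $\mathcal D=-c_1^2c_2^2/\Delta\ne0$.

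For the Maxwell equations, the same computation applies without the variable $\xi$, and it gives $\mathcal D=2W_4$. In each case the system is birefringent, so Theorems 1.2 and 1.3 apply. ∎
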